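# Hard-edge universality for correlated Wishart matrices with arbitrary covariance and only two moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wirtz and Guhr found that the smallest eigenvalue of a nearly square Gaussian Wishart matrix has a universal limit law when the population covariance Σ is suitably regular. We remove both assumptions. For real or complex i.i.d. entries with finite variance and arbitrary Σ, we determine every possible joint limit law of the smallest eigenvalues on the scale $1/\operatorname{tr}\Sigma^{-1}$. The classical hard-edge process appears if and only if $\|\Sigma^{-1}\|/\operatorname{tr}\Sigma^{-1}\to0$. The distribution function of the smallest eigenvalue agrees with that of the Gaussian model up to $o(1)$, uniformly in Σ. For $\Sigma=I$, this removes the high-moment assumption from the limit theorem of Tao and Vu.

## 1. Introduction

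### Setting

Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$). Fix an $\mathbb F$-valued random variable ξ with
$$\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=1,\qquad\text{and}\quad \mathbb E\xi^2=0\ \text{ if }\mathbb F=\mathbb C .$$
Nothing else is assumed about ξ. A *ξ-matrix* has i.i.d. entries distributed as ξ. Standard Gaussian variables are normalized in the same way. An *isometry* is a matrix with orthonormal columns.

Fix an integer $\nu\ge0$ and put $\gamma=\beta(\nu+1)/2-1$. Let $X$ be a $p\times(p+\nu)$ ξ-matrix and $M=M_p$ a deterministic invertible $p\times p$ matrix over $\mathbb F$. The columns of $MX$ have covariance $\Sigma=MM^*$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $MXX^*M^*$, and put
$$\tau=\operatorname{tr}\Sigma^{-1}.$$
Let $\alpha^{(p)}_1\ge\alpha^{(p)}_2\ge\cdots$ be the eigenvalues of $\Sigma^{-1}/\tau$, followed by zeros.

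Write $\mathcal W_s=GG^*$, where $G$ is an $s\times(s+\nu)$ standard Gaussian matrix. Let $\zeta^{(s)}_1\le\dots\le\zeta_s^{(s)}$ be the eigenvalues of $s\mathcal W_s$. We use the classical hard-edge limit (see [RR1, Theorem 1]): there are random points $0<\zeta_1\le\zeta_2\le\cdots$ such that, for every fixed $l$,
$$(\zeta^{(s)}_j)_{j\le l}\Rightarrow(\zeta_j)_{j\le l}\qquad(s\to\infty).\tag{1}$$

### Previous results

**Gaussian entries.** Wirtz and Guhr [WG] gave determinant and Pfaffian formulas for $\mathbb P(\lambda_1>t)$ when γ is an integer. Their universality statement (§5.2) amounts to $\tau\lambda_1\Rightarrow\zeta_1$, provided the eigenvalues of Σ are of order one, apart from finitely many large ones. The real limit law for even ν was computed in [WAGKW].

Hachem, Hardy and Najim [HHN1, HHN2] proved the complex limit, with its first correction, when the spectrum of Σ stays in a compact subset of $(0,\infty)$. Ramírez and Rider [RR2] found deformed limits for finite-rank perturbations of the identity.

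**Non-Gaussian entries, $\Sigma=I$.** Tao and Vu [TV] proved universality of the smallest eigenvalues, with a polynomial rate, assuming $\mathbb E|\xi|^{C_0}<\infty$ for a large constant $C_0$. Louvaris [L] treated Lévy matrices, whose entries have infinite variance. Under two moments, the small singular values are known up to constant factors; see [FP] and its references.

**Non-Gaussian entries, general Σ.** For square matrices, Letwin and Polavarapu [LP] identified $1/\tau$ as the scale of $\lambda_1$. Häggblom [H] found the asymptotics of $\mathbb P(\sqrt{\tau\lambda_1}\le\varepsilon)$ for real square matrices with symmetric subgaussian entries, uniformly in $M$. His result concerns the far tail $e^{-cp}\le\varepsilon\le p^{-C}$, and does not give the limit law.

### New results

Let ∇ be the set of sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ with $\sum_i\alpha_i\le1$. For $\alpha\in\nabla$ put $\alpha_0=1-\sum_{i\ge1}\alpha_i$. Take i.i.d. standard Gaussians $g_{ij}$, independent of $(\zeta_j)$, and define
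$$B_\alpha(j,k)=\alpha_0\delta_{jk}+\sum_{i\ge1}\alpha_i\,g_{ij}\overline{g_{ik}},\qquad 
\mathcal H_\alpha(j,k)=\frac{B_\alpha(j,k)}{\sqrt{\zeta_j\zeta_k}}\qquad(j,k\ge1).$$
By Lemma 8 below, $\mathcal H_\alpha$ is almost surely a nonnegative trace-class operator on $\ell^2$. Let $h_1\ge h_2\ge\dots\ge0$ be its eigenvalues.

**Theorem 1 (all limit laws).** *Suppose $\alpha^{(p)}_i\to\alpha_i$ for every $i$. Then for every fixed $l$,*
$$(\tau\lambda_1,\dots,\tau\lambda_l)\Rightarrow(1/h_1,\dots,1/h_l)\quad\text{in }[0,\infty]^l .$$

The set ∇ is compact under coordinatewise convergence. So every sequence $M_p$ has a subsequence to which Theorem 1 applies.

**Theorem 2.**

(a) *Let $\lambda_1^{\mathrm G}$ be the smallest eigenvalue in the Gaussian model with the same $M$. Then*
$$\lim_{p\to\infty}\ \sup_M\ \sup_{t\ge0}\ \big|\mathbb P(\lambda_1>t)-\mathbb P(\lambda_1^{\mathrm G}>t)\big|=0 .$$

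(b) *Uniformly in $M$ and $t\ge 0$, with $g_i$ i.i.d. standard Gaussians,*
$$\mathbb P(\tau\lambda_1>t)=o(1)+\begin{cases}e^{-\beta t/2},&\gamma=0,\\[2pt] e^{-t/2}\,\mathbb E\exp\Big(-\sqrt{t\sum_i\alpha_i^{(p)}g_i^2}\Big),&\beta=1,\ \nu=0.\end{cases}$$

(c) *We have $(\tau\lambda_j)_{j\le l}\Rightarrow(\zeta_j)_{j\le l}$ for all $l$ if and only if*
$$\|\Sigma^{-1}\|/\operatorname{tr}\Sigma^{-1}\to0.\tag{2}$$
*If $\gamma\ne0$, then (2) is also necessary for $\tau\lambda_1\Rightarrow\zeta_1$ alone.*

By (a), exact Gaussian formulas for $\mathbb P(\lambda_1>t)$, such as those of [WG], remain valid up to a uniform $o(1)$ for every ξ as above. Finite variance is the weakest moment condition under which Σ is a covariance matrix.

Part (c) replaces the hypothesis of [WG], under which the ratio in (2) is $O(1/p)$, by a necessary and sufficient condition. For example, population eigenvalues $1,2,\dots,p$ give the classical limit with $\tau\sim\log p$. Population eigenvalues $1,4,\dots,p^2$ give the law with $\alpha_i=6/(\pi i)^2$.

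These results follow from an isotropic limit theorem.

**Theorem 3.** *Fix $d,s\ge1$.*

(a) *Let $Y$ be an $N\times(N-d)$ ξ-matrix. Given $Y$, let $U$ be a uniformly random $N\times d$ isometry with range in $\ker Y^*$. Then $\mathbb P(\dim\ker Y^*=d)\to1$. For any deterministic $N\times s$ isometries $E$, the matrix $\sqrt N\,E^*U$ converges in law to an $s\times d$ standard Gaussian matrix.*

(b) *The matrix $XX^*$ is invertible with probability tending to one. For any deterministic $p\times s$ isometries $E$,*
$$E^*(XX^*)^{-1}E\Rightarrow\mathcal W_s^{-1}.$$

Nguyen and Vu [NV] proved the case $d=s=1$ of (a) for symmetric subgaussian ξ. To my knowledge, Theorems 1–3 are new, and the finite-variance limit theorem is new even for $\Sigma=I$. We obtain no convergence rate, so the quantitative estimates of [TV], [HHN2] and [H] are not recovered.

### Method

We expose the columns one at a time, as in Girko's method of perpendiculars, and follow the squared distance from a fixed vector to their span. After rescaling, this is nearly a martingale. With only two moments, its drift is small on each dyadic scale, but there are about $\log N$ scales. The main new step is to expose the columns with the largest entries first, which makes the drift summable.

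The final central limit step follows the projection idea of [TV] and [NV]. The Gaussian sketch in Section 6 plays the role of the random sampling in [TV].

In Sections 2–4, the constants $c,C>0$ depend only on the law of ξ.

## 2. Small-ball and delocalization estimates

Let $\xi'$ be an independent copy of ξ, and put $c_\xi=\frac12\mathbb E(1-e^{-|\xi-\xi'|^2/2})>0$. Call the law of a variable $x_1$ *admissible* if, with $x_1'$ an independent copy,
$$|\mathbb Ex_1|\le1,\qquad \operatorname{Var}x_1\le2,\qquad \mathbb E\big(1-e^{-|x_1-x_1'|^2/2}\big)\ge c_\xi .$$
The first lemma is of a known type (compare [FP]). We include a short proof.

**Lemma 4.** *Let $x\in\mathbb F^N$ have i.i.d. coordinates with an admissible law, and let $0\le H\le I$. Then*
$$\mathbb P(x^*Hx\le c\operatorname{tr}H)\le Ce^{-c\operatorname{tr}H}.$$

*Proof.* Put $\phi(t)=\mathbb Ee^{\mathrm i\operatorname{Re}(\bar tx_1)}$ and
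$$\psi(t)=(1-|\phi(t)|^2)^{1/2}=2^{-1/2}\big\|e^{\mathrm i\operatorname{Re}(\bar t(x_1-x_1'))}-1\big\|_{L^2}.$$
The second expression shows that ψ is $\sqrt2$-Lipschitz. Let $g\in\mathbb F^N$ have $\beta N$ independent $N(0,1)$ real coordinates. Put $y=H^{1/2}g$ and $\Psi=(\sum_j\psi(y_j)^2)^{1/2}$. The Gaussian Fourier transform gives
$$\mathbb Ee^{-x^*Hx/2}=\mathbb E\prod_j\phi(y_j)\le\mathbb Ee^{-\Psi^2/2}.$$
By concavity and $H_{jj}\le1$,
$$\mathbb E\Psi^2=\sum_j\mathbb E\big(1-e^{-H_{jj}|x_1-x_1'|^2/2}\big)\ge c_\xi\operatorname{tr}H .$$
Since Ψ is a $\sqrt2$-Lipschitz function of $g$, we have $\operatorname{Var}\Psi\le2$ and $\mathbb P(\Psi\le\mathbb E\Psi/2)\le e^{-(\mathbb E\Psi)^2/16}$. Hence $\mathbb Ee^{-x^*Hx/2}\le Ce^{-c\operatorname{tr}H}$. Apply Markov's inequality and decrease $c$. ∎

**Lemma 5.** *Let $Y$ be an $N\times(N-k)$ ξ-matrix and $P$ the orthogonal projection onto $\ker Y^*$.*

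(a) $\mathbb P(\operatorname{rank}P\ne k)\le Ce^{-ck}$.

(b) *For all $i$ and all integers $l\ge k$, $\ \mathbb P(P_{ii}>Cl/N)\le Ce^{-cl}$.*

*Proof.* (a) By Lemma 4, column $j$ lies in the span of the earlier columns with probability at most $Ce^{-c(N-j+1)}$. Sum over $j\le N-k$.

(b) Deleting columns increases $P$, and $P_{ii}\le1$. So we may assume $1\le l=k\le N/200$ and $i=1$. Let $y$ be the first row of $Y$, and let $Y_0$ consist of the other rows. By (a), $Y_0$ has full column rank except with probability $Ce^{-ck}$. We work on this event and put $R=(Y_0^*Y_0)^{-1}$.

Stack any matrix $Y_1$ on top of $Y_0$, and let $\widetilde P$ be the projection onto the kernel of the adjoint of the stacked matrix. By the Woodbury identity, the diagonal block of $\widetilde P$ indexed by the rows of $Y_1$ is
$$(I+Y_1RY_1^*)^{-1}.\tag{3}$$
In particular, $P_{11}=(1+yRy^*)^{-1}$.

Now let $Y_1$ be an independent ξ-matrix with $3k$ rows. The event that the stacked matrix has full column rank is invariant under row permutations. On this event $\widetilde P$ has rank $4k-1$, so its principal $k\times k$ minors sum to $\binom{4k-1}{k}$. By exchangeability, each minor, restricted to this event, has expectation at most
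$$\binom{4k-1}{k}\Big/\binom{N-1+3k}{k}\le(4k/N)^k .$$
The block (3) has at most $8^k$ principal $k\times k$ minors. Their sum is at least the $k$-th power of its $k$-th largest eigenvalue. By Markov's inequality, this eigenvalue exceeds $100k/N$ with probability at most $0.32^k\le e^{-k}$. Thus, except with probability $e^{-k}$,
$$Y_1RY_1^*\ \text{ has at least $2k$ eigenvalues}\ \ge t:=N/(200k).\tag{4}$$

Define $H=\min(kR/t,1)$ by functional calculus, and suppose $\operatorname{tr}H<k/6$. Splitting the spectrum of $R$ at $t/k$ gives $R=R_1+R_2$, with $\operatorname{rank}R_1<k$ and $\operatorname{tr}R_2<t/6$. Given $Y_0$, Markov's inequality then gives $\operatorname{tr}(Y_1R_2Y_1^*)<kt$ with probability at least $1/2$. In that case $Y_1R_2Y_1^*$ has fewer than $k$ eigenvalues $\ge t$, so (4) fails. Therefore $\operatorname{tr}H<k/6$ has probability at most $2e^{-k}$.

If $\operatorname{tr}H\ge k/6$, Lemma 4 gives $yRy^*\ge(t/k)\,yHy^*\ge ct$, except with conditional probability $Ce^{-ck}$. Then $P_{11}\le Ck/N$. ∎

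## 3. Exposing one column

Write $\mathbf 1=(1,\dots,1)^T$. It will be essential that the next estimate is linear in θ.

**Lemma 6.** *Let $x\in\mathbb F^N$ have i.i.d. coordinates with an admissible law of mean $b$. Let $P$ be an orthogonal projection of rank $k\ge1$ such that $P_{ii}\le\delta k$ for all $i$ and $\omega:=|b|\,\|P\mathbf 1\|\le1$. Put*
$$\theta=\mathbb E\big[|x_1|^2\min(1,\delta|x_1|^2)\big],\qquad \eta=k^{-1/2}+\theta+\omega .$$
*For a unit vector $e\in\operatorname{ran}P$, let $Z=k|e^*x|^2/\|Px\|^2$, with $Z=0$ if $Px=0$. Then*
$$|\mathbb EZ-1|\le C\eta,\qquad \mathbb EZ^2\le Ck\eta .$$

*Proof.* Since $P_{ii}\le1$, we may assume $\delta\le1/k$. The coordinates of $e$ satisfy $|e_i|^2\le P_{ii}\le\delta k$. Put $z=x-b\mathbf 1$, $\sigma^2=\mathbb E|z_1|^2\le2$, and
$$\vartheta=\mathbb E\big[|z_1|^2\min(1,\delta|z_1|^2)\big]\le2.$$
From $|z_1|\le2\max(|x_1|,1)$ we get $\vartheta\le16(\theta+\delta)\le C\eta$.

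Let $z_i'$ be $z_i1_{\{\delta|z_i|^2\le1\}}$ minus its mean, and let $z''=z-z'$. Both vectors have i.i.d. centered coordinates, and
$$\mathbb E|z_1'|^2\le2,\qquad\mathbb E|z_1''|^2\le\vartheta,\qquad \mathbb E|z_1'|^4+\mathbb E|z_1'z_1|^2\le C(1+\vartheta/\delta).\tag{5}$$
Put $S=\|Px\|^2/k$. By Lemma 4, $\mathbb P(S\le c_0)\le Ce^{-ck}$ for a constant $c_0>0$. Also $Z\le k$ and $|e^*x-e^*z|\le\omega$.

**Step 1: the second moment.** If $S>c_0$, then $Z\le\min\{k,\,C(1+|e^*z'|^2+|e^*z''|^2)\}$. Hence
$$Z^2\le C\big(1+|e^*z'|^4+k|e^*z''|^2\big).$$
By (5) and $\sum_i|e_i|^4\le\delta k$, we have $\mathbb E|e^*z'|^4\le C(1+k\vartheta)$. Therefore
$$\mathbb EZ^2\le C(1+k\vartheta)+Ck^2e^{-ck}\le Ck\eta.$$

**Step 2: smoothing and centering.** Fix a nonnegative $f\in C^2[0,\infty)$ with $f(t)=1/t$ for $t\ge c_0$. The functions $f,f',f''$ and $tf(t)$ are bounded, and $t\mapsto f(t^2)$ is Lipschitz. The variables $Z$ and $|e^*x|^2f(S)$ are at most $Ck$, and they agree when $S>c_0$. Moreover, $\big|\|Px\|-\|Pz\|\big|\le\omega$. It follows that
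$$\mathbb EZ=\mathbb E\big[|e^*z|^2f(D+\Delta)\big]+O(\eta),\tag{6}$$
where $\|Pz\|^2/k=D+\Delta$ with
$$D=\sum_i\pi_i|z_i|^2,\qquad \pi_i=P_{ii}/k,\qquad \Delta=\frac1k\sum_{i\ne j}P_{ij}\bar z_iz_j .$$
Note that $\pi_i\le\delta$ and $\sum_i\pi_i=1$.

**Step 3: removing Δ.** We claim that $\mathbb E|(e^*z')\Delta|^2\le C/k$. Expand
$$k(e^*z')\Delta=\sum_{l,i,j\text{ distinct}}\bar e_lP_{ij}z_l'\bar z_iz_j+\sum_{i\ne j}\bar e_iP_{ij}(z_i'\bar z_i)z_j+\sum_{i\ne j}\bar e_jP_{ij}\bar z_i(z_j'z_j).$$
Products of centered functions of distinct coordinates are orthogonal unless their index sets coincide. So the first sum has second moment at most $C\sum_{l,i,j}|e_l|^2|P_{ij}|^2=Ck$.

In each of the other two sums, split the factor in parentheses into its centered part and its mean. By (5), the centered part contributes a second moment of at most
$$C(1+\vartheta/\delta)\sum_i|e_i|^2P_{ii}\le C(1+\vartheta/\delta)\,\delta k\le Ck .$$
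The mean has modulus at most $2$. It multiplies a linear form in $z$ or $\bar z$ whose coefficient vector has norm at most $\|P-\operatorname{diag}P\|\le1$. This contributes $O(1)$, which proves the claim.

Now use $|f(D+\Delta)-f(D)|\le C\min(1,|\Delta|)$ and Cauchy–Schwarz:
$$\mathbb E\big[|e^*z|^2\,|f(D+\Delta)-f(D)|\big]\le C\,\mathbb E|e^*z''|^2+C\,\mathbb E\big[|e^*z'|^2|\Delta|\big]\le C(\vartheta+k^{-1/2}).\tag{7}$$

**Step 4: the remaining quadratic form is nearly scalar.** We have $\mathbb E[|e^*z|^2f(D)]=e^*\Phi e$, where $\Phi_{ij}=\mathbb E[z_i\bar z_jf(D)]$. Put $t_i=\min(1,\pi_i|z_i|^2)$. By independence,
$$|\Phi_{ii}-\sigma^2\mathbb Ef(D)|=\Big|\mathbb E\big[(|z_i|^2-\sigma^2)\big(f(D)-f(D-\pi_i|z_i|^2)\big)\big]\Big|\le C\,\mathbb E[(|z_i|^2+2)t_i]\le C(\vartheta+\delta).$$
For $i\ne j$, the variables $z_i,z_j$ are centered. So in $\Phi_{ij}$ we may replace $f(D)$ by
$$f(D)-f(D-\pi_i|z_i|^2)-f(D-\pi_j|z_j|^2)+f(D-\pi_i|z_i|^2-\pi_j|z_j|^2).$$
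This has modulus at most $Ct_it_j$, because $f,f',f''$ are bounded. Thus $|\Phi_{ij}|\le Cr_ir_j$, where $r_i=\mathbb E[|z_i|t_i]$. Cauchy–Schwarz gives
$$r_i^2\le\mathbb E[|z_i|^2t_i]\;\mathbb Et_i\le2\vartheta\pi_i.$$
So the off-diagonal part of Φ has Hilbert–Schmidt norm at most $C\sum_ir_i^2\le C\vartheta$.

Together with (6) and (7), this yields $\mathbb EZ=\sigma^2\mathbb Ef(D)+O(\eta)$, uniformly in $e$. The main term does not depend on $e$. The average of $\mathbb EZ$ over an orthonormal basis of $\operatorname{ran}P$ is $\mathbb P(Px\ne0)=1-O(e^{-ck})$. Hence the main term is $1+O(\eta)$. ∎

## 4. The kernel is isotropic

**Proposition 7.** *Fix $K\ge1$ and $0<\varepsilon<1$. Let $Y$ be an $N\times(N-K)$ ξ-matrix and $P$ the orthogonal projection onto $\ker Y^*$. Then*
$$\limsup_{N\to\infty}\ \sup_{\|w\|=1}\mathbb P\Big(\Big|\frac NK\|Pw\|^2-1\Big|>\varepsilon\Big)\le\frac{C}{\varepsilon^2\sqrt K}.$$

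*Proof.* Throughout, $N$ is large depending on $K$ and the law of ξ.

**Step 1: ordering the columns.** By randomizing at atoms, couple ξ with a uniform *mark* $\upsilon\in(0,1)$ so that $|\xi|=q(\upsilon)$ for a nonincreasing function $q$. Then
$$\int_0^1q(u)^2\,du=1,\qquad uq(u)^2\le1 .\tag{8}$$
Mark all entries of $Y$ independently in this way. For $0\le m\le m_*:=\lfloor\log_2(N/K)\rfloor$, put
$$u_m=1-2^{-m/N}\in\Big[\frac m{2N},\frac mN\Big],\qquad N_m=2^{-m}N .$$
Let $\mu_m$ be the law of ξ given $\upsilon>u_m$. Put $\epsilon_N=\int_0^{u_{m_*}}q^2$, which tends to zero. Since $\mathbb E\xi=0$, Cauchy–Schwarz shows that the mean $b_m$ of $\mu_m$ satisfies
$$|b_m|^2\le4u_m\epsilon_N\le4m\epsilon_N/N .\tag{9}$$
Each $\mu_m$ has second moment at most $2$ and is within $u_{m_*}=o(1)$ of the law of ξ in total variation. So all the $\mu_m$ are admissible.

The *level* of a column is the largest $m\le m_*$ such that all its marks exceed $u_m$. A column has level at least $m$ with probability $2^{-m}$, and given this event its law is $\mu_m^{\otimes N}$. Hence, given all the levels, the columns are independent, and a column of level $m$ has law
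$$2\mu_m^{\otimes N}-\mu_{m+1}^{\otimes N}\quad(m<m_*),\qquad\qquad\mu_{m_*}^{\otimes N}\quad(m=m_*).\tag{10}$$

List the columns as $x_N,x_{N-1},\dots,x_{K+1}$ in order of increasing level, breaking ties by their original order. Let $P_k$ be the projection onto $\{x_N,\dots,x_{k+1}\}^\perp$, so that $P_N=I$ and $P_K=P$. Put
$$k_m=K+\#\{\text{columns of level}\ge m\},\qquad k_{m_*+1}=K .$$
Then $x_k$ has level $m$ exactly when $k$ belongs to $I_m:=(k_{m+1},k_m]$.

The variable $k_m-K$ is binomial with mean in $[N_m/2,N_m]$. By Chebyshev's inequality, except with probability $\sum_m16/N_m\le32/K$,
$$N_m/4\le k_m\le3N_m\qquad(0\le m\le m_*).\tag{11}$$
Under (11), every $k\in I_m$ satisfies $N_m/8\le k\le3N_m$. In particular, $\sum_{k\in I_m}1/k\le24$.

**Step 2: delocalization survives the ordering.** Fix $m\ge1$, and condition only on the set of indices of the columns of level less than $m$. These columns determine $P_{k_m}$. Their joint law has density at most $(1-2^{-m})^{-N}\le e^{2N_m}$ with respect to the law of an $N\times(N-k_m)$ ξ-matrix.

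If $k_m\le3N_m$, apply Lemma 5(b) with $l=\lceil C'(N_m+\log N)\rceil$ and $C'$ large. The conditional probability that some diagonal entry of $P_{k_m}$ exceeds $Cl/N$ is at most $CNe^{2N_m-cl}\le1/N$.

For $k\in I_m$ we have $P_k\le P_{k_m}$. A union bound over $m$ shows that, outside an event of probability $o(1)$, (11) implies
$$\max_i(P_k)_{ii}\le\delta_mk\quad(k\in I_m,\ 0\le m\le m_*),\qquad \delta_m:=\frac{C_1}N\Big(1+\frac{\log N}{N_m}\Big).\tag{12}$$
Here $C_1$ is a large constant, and the case $m=0$ is trivial.

**Step 3: the errors are summable.** Put
$$\theta_m=2\int_{u_m}^1q^2\min(1,\delta_mq^2)\,du .$$
With $\delta=\delta_m$, this bounds the quantity θ of Lemma 6 for both laws occurring in (10). We claim that
$$\sum_{m=0}^{m_*}\theta_m\le C/K+o(1).\tag{13}$$

If $N_m\ge\log N$, then $\delta_m\le2C_1/N$. For a given $u$, at most $1+\min(2Nu,\log_2N)$ indices $m$ satisfy $u_m<u$. So these terms sum to at most
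$$C\int_0^1q(u)^2\,\Big[\min\Big(1,\frac{q(u)^2}N\Big)\big(1+\min(2Nu,\log_2N)\big)\Big]\,du .$$
By (8), the bracket is at most $1+2uq(u)^2\le3$. It tends to zero for each $u$. By dominated convergence, the integral tends to zero.

If $N_m<\log N$, then $m\ge\frac12\log_2N$. By (8), $q^2\le1/u_m\le CN/\log N$ on $(u_m,1)$. Hence $\theta_m\le C\delta_mN/\log N\le C/N_m$, and these terms sum to at most $C/K$. This proves (13).

Define
$$\omega_m=\big(24(m+1)2^{-m}\epsilon_N\big)^{1/2},\qquad\eta_m=N_m^{-1/2}+\theta_m+\omega_m .$$
Then $\omega_m\le1$ for all $m$, and
$$\bar\eta:=\sum_{m=0}^{m_*}\eta_m\le CK^{-1/2}+o(1).\tag{14}$$

**Step 4: the martingale.** Condition on levels satisfying (11), and expose $x_N,x_{N-1},\dots$ in turn. Put $v=\mathbf 1/\sqrt N$. For $y\in\{v,w\}$ let
$$T_k(y)=\frac Nk\|P_ky\|^2,\qquad\text{so that }T_N(y)=1.$$
Call $k\in I_m$ *regular* if $\operatorname{rank}P_k=k$, the bound (12) holds at $k$, and $T_k(v),T_k(w)\le2$. Regularity of $k$ is determined before $x_k$ is exposed. Stop both processes at the first index that is not regular, or at $K$.

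If $P_kx_k\ne0$, then $P_{k-1}=P_k-P_kx_kx_k^*P_k/\|P_kx_k\|^2$. Otherwise $P_{k-1}=P_k$. So at a regular index,
$$T_{k-1}(y)-T_k(y)=T_k(y)\,\frac{1-Z}{k-1},$$
where $Z$ is the variable of Lemma 6 for $P_k$, $x_k$ and $e=P_ky/\|P_ky\|$. If $P_ky=0$, the increment is zero.

At a regular $k\in I_m$ we have $\|P_k\mathbf 1\|^2=kT_k(v)\le6N_m$. By (9), Lemma 6 applies to each product measure in (10), with $\omega\le\omega_m$ and $\eta\le C\eta_m$. Expectations are linear in the law, and the coefficients in (10) sum to one. Hence the increment has conditional mean $O(\eta_m/k)$ and conditional second moment $O(\eta_m/k)$.

Summing over $k$, each stopped process has total absolute drift at most $C\bar\eta$. Its martingale part has variance at most $C\bar\eta$. By Doob's inequality, both stopped processes stay within ε of $1$, except with probability $C(\bar\eta+\bar\eta^2)/\varepsilon^2$.

Suppose they do, that (12) holds, and that $Y$ has full column rank. Then no index is irregular, so $|T_K(w)-1|\le\varepsilon$. Now average over the levels and add the exceptional probabilities, using (14) and Lemma 5(a). None of the bounds depends on $w$. ∎

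## 5. Proof of Theorem 3

We use a classical fact, which follows from rotation invariance and the Schur complement formula. If $G$ is an $r\times n$ standard Gaussian matrix with $n\ge r$, and $F$ is an $r\times s$ isometry, then
$$F^*(GG^*)^{-1}F\overset d=(G'G'^*)^{-1},\qquad G'\text{ standard Gaussian of size }s\times(s+n-r).\tag{15}$$
Double limits in law are justified by the standard approximation theorem [B, Theorem 3.2].

**Part (a).** Fix $K>d+s$ and $0<\varepsilon<1/2$. Write $Y=[Y',Y'']$, where $Y''$ has $K-d$ columns. Let the columns of $V$ be an orthonormal basis of $\ker Y'^*$, chosen as a function of $Y'$. Consider the event that $V$ has $K$ columns and
$$\max_i(VV^*)_{ii}\le\frac{C\log N}N,\qquad\Big\|\frac NKE^*VV^*E-I_s\Big\|\le\varepsilon .$$
By Lemma 5, Proposition 7 and polarization, it fails with probability at most $C_s\varepsilon^{-2}K^{-1/2}+o(1)$.

Condition on $Y'$ in this event. The rows of $V$ are uniformly small. By Lindeberg's theorem, $V^*Y''$ converges in law to a $K\times(K-d)$ standard Gaussian matrix, uniformly over such $V$. This is where $\mathbb E\xi^2=0$ is used in the complex case.

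In particular, $V^*Y''$ has full rank with conditional probability tending to one, and then $\dim\ker Y^*=d$. We can write $U=VO$, where $O$ is a uniformly random orthonormal basis of $\ker(V^*Y'')^*$. The kernel depends continuously on a full-rank matrix, and the Gaussian law is rotation invariant. So $O$ converges in law to a Haar distributed $K\times d$ isometry $O_K$, again uniformly in $V$.

Now
$$\sqrt N\,E^*U=\big(\sqrt{N/K}\,E^*V\big)\big(\sqrt K\,O\big).$$
By polar decomposition, the first factor is within ε in operator norm of $F^*$, for some $K\times s$ isometry $F$ determined by $Y'$. The matrix $\sqrt KF^*O_K$ has the law of the top $s\times d$ block $\Gamma_K$ of $\sqrt KO_K$, and $\mathbb E\|\Gamma_K\|_{\rm HS}^2=sd$. So for every bounded Lipschitz function φ,
$$\limsup_{N\to\infty}\big|\mathbb E\varphi(\sqrt NE^*U)-\mathbb E\varphi(\Gamma_K)\big|\le C_{\varphi,s,d}\big(\varepsilon+\varepsilon^{-2}K^{-1/2}\big).$$
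We may realize $O_K$ as $G(G^*G)^{-1/2}$, with $G$ a $K\times d$ standard Gaussian matrix. By the law of large numbers, $\Gamma_K$ tends in law to a standard Gaussian matrix. Letting $K\to\infty$ and then $\varepsilon\to0$ proves both assertions of (a).

**Part (b).** Fix $r\ge s+\nu$. Append to $X$ an independent ξ-matrix Ξ with $r$ rows, and put
$$Y=\begin{pmatrix}X\\ \Xi\end{pmatrix},\qquad N=p+r,\qquad d=r-\nu .$$
Let $U=\binom{U_1}{U_2}$ be as in (a), split in the same way. Apply (a) to the isometry $\operatorname{diag}(E,I_r)$. This gives
$$(\sqrt NE^*U_1,\ \sqrt NU_2)\Rightarrow(G_1,G_2),\tag{16}$$
where $G_1,G_2$ are independent standard Gaussian matrices of sizes $s\times d$ and $r\times d$.

So with probability tending to one, $Y$ and $U_2$ both have full column rank. We work on this event. If $X^*y=0$, then $\binom y0$ lies in the range of $U$, which forces $y=0$. Thus $XX^*$ is invertible.

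Put $R=X^*(XX^*)^{-1}E$, so that $XR=E$ and $R^*R=E^*(XX^*)^{-1}E$. Let the columns of $Q$ be an orthonormal basis of $\ker X$, and note that $Q^*R=0$. From $U_1^*X+U_2^*\Xi=0$ we obtain
$$U_2^*\Xi R=-U_1^*E,\qquad U_2^*\Xi Q=0 .$$
Since $Y$ is injective, $\Xi Q$ has rank $\nu=r-d$. Hence $\Pi=U_2(U_2^*U_2)^{-1}U_2^*$ is the projection onto $(\operatorname{ran}\Xi Q)^\perp$. By (16), as $p\to\infty$,
$$J_{p,r}:=\frac1rR^*\Xi^*\Pi\,\Xi R=\frac1rE^*U_1(U_2^*U_2)^{-1}U_1^*E\ \Rightarrow\ J_r:=\frac1rG_1(G_2^*G_2)^{-1}G_1^* .$$
By (15), $J_r$ has the law of $(G_1G_1^*/r)^{1/2}\,\mathcal W_s^{-1}(G_1G_1^*/r)^{1/2}$, with $\mathcal W_s$ independent of $G_1$. So $J_r\Rightarrow\mathcal W_s^{-1}$ as $r\to\infty$.

It remains to compare $J_{p,r}$ with $R^*R$. For i.i.d. copies $\xi_j$ of ξ, the variables $|\sum_je_j\xi_j|^2$ are uniformly integrable over unit vectors $e$ of all dimensions. To see this, split ξ into a bounded centered part and a centered part of small variance. The weak law of large numbers therefore holds uniformly for these variables.

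Apply this, with polarization, on the space $\operatorname{ran}R\oplus\operatorname{ran}Q$. This space has dimension $s+\nu$ and is determined by $X$. For fixed $0<\varepsilon<1$, we get
$$(1-\varepsilon)\|y\|^2\le r^{-1}\|\Xi y\|^2\le(1+\varepsilon)\|y\|^2\qquad(y\in\operatorname{ran}R\oplus\operatorname{ran}Q),$$
except with a probability that tends to zero as $r\to\infty$, uniformly in $p$. For $a\in\mathbb F^s$,
$$a^*J_{p,r}a=\min_{a'}r^{-1}\|\Xi(Ra+Qa')\|^2,\qquad\|Ra\|^2=\min_{a'}\|Ra+Qa'\|^2 .$$
Therefore $(1-\varepsilon)R^*R\le J_{p,r}\le(1+\varepsilon)R^*R$, and so $\|R^*R-J_{p,r}\|\le\frac{\varepsilon}{1-\varepsilon}\|J_{p,r}\|$. Letting $p\to\infty$, then $r\to\infty$, then $\varepsilon\to0$ gives $R^*R\Rightarrow\mathcal W_s^{-1}$. ∎

## 6. Proof of Theorem 1

For $H\ge0$ of finite trace and a standard Gaussian vector $g$, we have
$$\mathbb E(g^*Hg)^2\le3(\operatorname{tr}H)^2,\qquad\mathbb P\big(g^*Hg\ge\tfrac12\operatorname{tr}H\big)\ge\tfrac1{12},\qquad\mathbb E(g^*Hg)^\kappa\asymp_\kappa(\operatorname{tr}H)^\kappa\quad(\kappa>0).\tag{17}$$
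The second bound follows from the first by the Paley–Zygmund inequality. The third follows from the second, together with Jensen's or Minkowski's inequality.

Put $\rho=\gamma+1=\beta(\nu+1)/2$.

**Lemma 8.**

(a) *For $L\ge2$ and all $s$, $\ \mathbb E\sum_{j>L}1/\zeta_j^{(s)}\le1/(L-1)$. The same bound holds for $(\zeta_j)$.*

(b) *We have $\mathbb E(\sum_{j\ge2}1/\zeta_j)^\rho<\infty$. The moment $\mathbb E\zeta_1^{-\kappa}$ is finite for $0<\kappa<\rho$ and infinite for $\kappa=\rho$.*

*Proof.* For $0\le L<s$, let $\mathcal W'$ be the leading $(s-L)\times(s-L)$ block of $\mathcal W_s$. Interlacing gives
$$\sum_{j>L}1/\zeta_j^{(s)}\le s^{-1}\operatorname{tr}\mathcal W'^{-1}.$$
Let $\chi_m$ denote the squared norm of a standard Gaussian vector in $\mathbb F^m$. By (15), $w^*\mathcal W'^{-1}w\overset d=1/\chi_{\nu+L+1}$ for every unit vector $w$. Since $\mathbb E\chi_m^{-1}=1/(m-2/\beta)$ for $m\ge3$, part (a) follows for finite $s$. It follows for $(\zeta_j)$ by (1) and Fatou's lemma.

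For an independent standard Gaussian vector $g$,
$$s^{-1}g^*\mathcal W'^{-1}g\overset d=s^{-1}\|g\|^2/\chi_{\nu+L+1},\tag{18}$$
with independent factors on the right. By (17) and Fatou's lemma, $\sum_{j>L}1/\zeta_j$ has finite moments of all positive orders below $\beta(\nu+L+1)/2$. Taking $L=0$ and $L=1$ gives the finiteness claims in (b).

Finally, take $L=0$ in (18) and let $s\to\infty$. By (1) and (a), $\sum_j|g_j|^2/\zeta_j\overset d=1/\chi_{\nu+1}$. This variable has infinite ρ-th moment. By (17), so does $\sum_j1/\zeta_j$, and hence so does $1/\zeta_1$. ∎

The diagonal entries $Q_j:=B_\alpha(j,j)$ are i.i.d., have mean one, and have all moments. By Lemma 8(a), $\operatorname{tr}\mathcal H_\alpha=\sum_jQ_j/\zeta_j$ is almost surely finite, as claimed in Section 1.

Now put $A=(M^*M)^{-1}/\tau$, whose eigenvalues are the $\alpha_i^{(p)}$, and
$$H=A^{1/2}(XX^*)^{-1}A^{1/2}.$$
The eigenvalues of $H$ are the numbers $1/(\tau\lambda_j)$. On the event that $XX^*$ is singular, which has probability $o(1)$, we set $H=0$.

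**Step 1: a Gaussian sketch.** Fix $s\ge1$, and let Γ be an independent $p\times s$ standard Gaussian matrix. Put $B=\Gamma^*A\Gamma$ and $E=A^{1/2}\Gamma B^{-1/2}$. Then $E$ is an isometry independent of $X$, and
$$\Gamma^*H\Gamma=B^{1/2}\,E^*(XX^*)^{-1}E\,B^{1/2}.$$
With $\mathbf g_i=(g_{ij})_{j\le s}$, rotation invariance gives
$$B\overset d=I+\sum_i\alpha_i^{(p)}(\mathbf g_i\mathbf g_i^*-I).$$
Since $\alpha_i^{(p)}\le1/i$, we have $\alpha^{(p)}\to\alpha$ in $\ell^2$. So $B$ converges in law to the leading $s\times s$ block $B_\alpha^{(s)}$ of $B_\alpha$.

Theorem 3(b) holds for every sequence of isometries. It therefore holds uniformly over isometries in the bounded Lipschitz metric. Conditioning on Γ gives
$$s^{-1}\Gamma^*H\Gamma\Rightarrow(B_\alpha^{(s)})^{1/2}(s\mathcal W_s)^{-1}(B_\alpha^{(s)})^{1/2},\tag{19}$$
with $B_\alpha^{(s)}$ and $\mathcal W_s$ independent. The law of $B_\alpha^{(s)}$ is invariant under conjugation by $s\times s$ isometries. So the spectrum of the limit in (19) has the law of the spectrum of
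$$\mathcal H_\alpha^{(s)}=\Big(B_\alpha(j,k)\big/\sqrt{\zeta_j^{(s)}\zeta_k^{(s)}}\Big)_{j,k\le s}.$$

**Step 2: the sketch is accurate.** By (19) with $s=1$, the variable $g^*Hg$ is tight. By (17), $\operatorname{tr}H$ is tight as well. The matrix $s^{-1}\Gamma^*H\Gamma$ has the same nonzero eigenvalues as $s^{-1}H^{1/2}\Gamma\Gamma^*H^{1/2}$. The latter is an average of $s$ conditionally independent matrices of mean $H$, so (17) gives
$$\mathbb E\Big[\big\|s^{-1}H^{1/2}\Gamma\Gamma^*H^{1/2}-H\big\|_{\rm HS}^2\ \Big|\ X\Big]\le\frac{3(\operatorname{tr}H)^2}s .$$
By Weyl's inequality, the differences between the top $l$ eigenvalues of $H$ and those of $s^{-1}\Gamma^*H\Gamma$ tend to zero in probability as $s\to\infty$, uniformly in $p$.

**Step 3: the limit $s\to\infty$.** Let $\mathcal H\ge0$ be trace class, and let $\Pi_L$ be the projection onto the first $L$ coordinates. The operators $\Pi_L\mathcal H\Pi_L$ and $\mathcal H^{1/2}\Pi_L\mathcal H^{1/2}$ have the same nonzero eigenvalues. So passing from $\mathcal H$ to its leading $L\times L$ block changes each eigenvalue by at most $\sum_{j>L}\mathcal H(j,j)$.

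For both $\mathcal H_\alpha^{(s)}$ and $\mathcal H_\alpha$, this sum has expectation at most $1/(L-1)$, by Lemma 8(a). For fixed $L$, the leading blocks converge in law by (1). Hence the top $l$ eigenvalues of $\mathcal H_\alpha^{(s)}$ converge in law to $(h_1,\dots,h_l)$.

Steps 1–3 give $(1/(\tau\lambda_j))_{j\le l}\Rightarrow(h_j)_{j\le l}$, which is Theorem 1. ∎

## 7. Proof of Theorem 2

**Gaussian identities.** Put $\mathcal E(t)=\mathbb P(\tau\lambda_1^{\mathrm G}>t)=\mathbb P(\mathcal W_p>tA)$. The Wishart density on $\{S>0\}$ is proportional to $(\det S)^\gamma e^{-\beta\operatorname{tr}S/2}$. Shift $S$ by $tA$, as in [WG], and use $\operatorname{tr}A=1$. This gives
$$\mathcal E(t)=\text{const}\cdot e^{-\beta t/2}\int_{S>0}\det(S+tA)^\gamma\,e^{-\beta\operatorname{tr}S/2}\,dS .$$

If $\gamma=0$, then $\mathcal E(t)=e^{-\beta t/2}$. For any $\gamma\ge0$, the function $e^{\beta t/2}\mathcal E(t)$ is nondecreasing. Hence $0\le\mathcal E(t)-\mathcal E(t+u)\le\beta u/2$ for $u\ge0$.

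The only remaining case is $\beta=1$, $\nu=0$, where $\gamma=-1/2$. Write $\det(S+tA)^{-1/2}$ as a constant times $\int_{\mathbb R^p}e^{-y^T(S+tA)y/2}\,dy$. The integral over $S$ is then proportional to $(1+\|y\|^2)^{-(p+1)/2}$. Up to a constant, this is the density of $g/g_0$, where $g\in\mathbb R^p$ and $g_0\in\mathbb R$ are independent standard Gaussians. Using $\mathcal E(0)=1$ and $\mathbb Ee^{-u/(2g_0^2)}=e^{-\sqrt u}$, we obtain
$$\mathcal E(t)=e^{-t/2}\,\mathbb E\exp\Big(-\frac{t\,g^TAg}{2g_0^2}\Big)=e^{-t/2}\,\mathbb E\exp\big(-\sqrt{t\,g^TAg}\big).$$
Here $\mathbb E\sqrt{g^TAg}\le1$. So in every case the functions $\mathcal E$ are equicontinuous, uniformly in $p$ and $M$.

**Parts (a) and (b).** Suppose (a) fails along some sequence $M_p$. Pass to a subsequence on which $\alpha^{(p)}\to\alpha$. By Theorem 1, both $\tau\lambda_1$ and $\tau\lambda_1^{\mathrm G}$ converge in law to $1/h_1$. This limit lies in $(0,\infty)$ almost surely, because $0<Q_1/\zeta_1\le h_1<\infty$. It has no atoms, by the equicontinuity just proved. So both distribution functions converge uniformly to the same limit, a contradiction.

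Part (b) follows from (a) and the Gaussian identities.

**Part (c).** Condition (2) says that $\alpha^{(p)}\to0$. Since $\mathcal H_0=\operatorname{diag}(1/\zeta_j)$, sufficiency follows from Theorem 1.

If (2) fails, pass to a subsequence with limit $\alpha\ne0$. Then the $Q_j$ are nonconstant with mean one. The strict Jensen inequality, applied conditionally on $(\zeta_j)$, gives
$$\mathbb E\exp\Big(-\sum_jh_j\Big)=\mathbb E\exp\Big(-\sum_jQ_j/\zeta_j\Big)>\mathbb E\exp\Big(-\sum_j1/\zeta_j\Big).$$
So $(h_j)$ and $(1/\zeta_j)$ have different laws. This proves that (2) is necessary for joint convergence.

For the last assertion, note that
$$Q_1/\zeta_1\le h_1\le Q_1/\zeta_1+\sum_{j\ge2}Q_j/\zeta_j .$$
The last sum has finite ρ-th moment, by Lemma 8(b) and the conditional Jensen or Minkowski inequality. On the other hand, $\mathbb E\zeta_1^{-\kappa}\to\infty$ as $\kappa\uparrow\rho$. Since $Q_1$ is independent of $\zeta_1$, it follows that
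$$\lim_{\kappa\uparrow\rho}\frac{\mathbb Eh_1^\kappa}{\mathbb E\zeta_1^{-\kappa}}=\mathbb EQ_1^\rho .$$
(For $\rho=1/2$, this constant is the far-tail coefficient that appears in [H].) If $\gamma\ne0$, then $\rho\ne1$, and the strict Jensen inequality gives $\mathbb EQ_1^\rho\ne1$. Hence $1/h_1$ and $\zeta_1$ have different laws. ∎
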